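\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\bd}{\partial_\infty}
\newcommand{\Hm}{\mathcal{H}^m}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}
\title[On Painlev\'e's problem at infinity]{On Painlev\'e's problem at infinity for minimal varieties of the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which subsets of the sphere at infinity can be ignored by the $k$-dimensional minimal varieties of $\Hn$. The codimension is arbitrary, and nothing is assumed about regularity at infinity, multiplicity or volume growth. There are three results. The first says that purely unrectifiable sets of $\sigma$-finite $(k-1)$-measure are removable, and that the asymptotic boundary, seen from any point of the variety, has at least the Hausdorff measure of a great sphere, with equality only for totally geodesic subspaces. The second says that a set of $\sigma$-finite $(k-1)$-measure is removable for the bounded harmonic functions of every properly immersed minimal submanifold if and only if it is purely unrectifiable. The third says that sets which are uniformly porous along spheres remain removable in dimensions slightly above $k-1$.
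\end{abstract}
\maketitle

\section{Introduction}

Since Anderson's solution of the asymptotic Plateau problem \cite{An}, it has been known that every closed oriented $(k-1)$-dimensional submanifold of $\bd\Hn$ bounds a complete minimal variety of dimension $k$. Much less is known in the opposite direction. The asymptotic boundary of a complete minimal variety is a priori just a closed set, and one would like to know how small it can be and what structure it must have when it is small.

Two kinds of results are available. If the variety is regular at infinity, the monotonicity formula shows that its asymptotic boundary, seen from any point of the variety, has at least the volume of a great $(k-1)$-sphere. In Gromov's language \cite{Gr}, the variety lies in the visual hull of its boundary. See Nguyen \cite{Ng} for this statement, and \cite{MS}, \cite{Be}, \cite{BK} for related inequalities. These arguments integrate by parts up to infinity, so they need the boundary to be a submanifold or a cycle, and they count it with multiplicity. Without regularity, barrier arguments rule out isolated points. This was done for the asymptotic boundary of hypersurfaces in \cite{CGT}, and for singularities of the boundary values of graphs in \cite{BCKRT}.

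In this paper we address three questions. Does the sharp lower bound hold for the Hausdorff measure of an arbitrary asymptotic boundary, counted without multiplicity? Which sets of the critical dimension $k-1$ are removable? Can a set of larger dimension be removable?

The first question has a classical counterpart for complex varieties in the ball (see \cite{St}). The methods used there rely on holomorphic projections, which have no substitute for minimal varieties. The second is a form of Painlev\'e's problem. For bounded analytic functions, David \cite{Da} proved Vitushkin's conjecture that a compact set of finite length is removable exactly when it is purely unrectifiable. Corresponding theorems in codimension one hold for Lipschitz harmonic functions \cite{NTV} and for harmonic measure \cite{AHM}. We show that the same condition governs minimal varieties at infinity, in every dimension and codimension. We know of no earlier answer to any of the three questions, even for surfaces in $\mathbb H^3$.

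Throughout, $2\le k\le n-1$ and $m=k-1$. If $S\subset T_q\Hn$ is a $k$-plane, $\Delta_Su(q)$ denotes the trace of $\nabla^2u(q)$ on $S$. By a \emph{minimal $k$-variety} we mean a nonempty closed set $Z\subset\Hn$ with the following property:
\begin{equation}\label{eq-def}
\begin{gathered}
\text{if $u$ is $C^2$ near $q\in Z$ and $u|_Z$ has a local minimum at $q$,}\\
\text{then $\Delta_Su(q)\ge0$ for some $k$-plane $S\subset T_q\Hn$.}
\end{gathered}
\end{equation}
These are the $(k,0)$-sets of White \cite{Wh2}. They clearly include the images of properly immersed minimal $k$-submanifolds without boundary. They also include the supports of all nonzero stationary $k$-varifolds \cite{Wh1}, \cite{Wh2}.

For $q\in\Hn$, let $\angle_q$ be the visual metric on $\bd\Hn$, given by the angle at $q$, and let $\Hm_q$ be the corresponding Hausdorff measure. Let $\sigma_m$ be the volume of the unit $m$-sphere. A set is \emph{purely unrectifiable} if it meets every $m$-dimensional $C^1$ submanifold in an $\Hm$-null set. We call $E\subset\bd\Hn$ \emph{removable at infinity} if, for every minimal $k$-variety $Z$ and every closed set $K\subset\bd\Hn$,
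\[
\bd Z\subset K\cup E\quad\Longrightarrow\quad\bd Z\subset K .
\]

Our first result is proved in Section \ref{sec-rect}.

\begin{thm}\label{thm-size}
Let $E\subset\bd\Hn$ be a purely unrectifiable Borel set of $\sigma$-finite $\Hm$-measure, possibly empty. Then $E$ is removable at infinity. Moreover, every minimal $k$-variety $Z$ satisfies
\begin{equation}\label{eq-sharp}
\Hm_p(\bd Z\setminus E)\ge\sigma_m\qquad\text{for all }p\in Z .
\end{equation}
Equality holds for some $p\in Z$ if and only if $Z$ is a totally geodesic $k$-dimensional subspace.
\end{thm}

In particular, an asymptotic boundary of $\sigma$-finite measure is the closure of its rectifiable part. The $\sigma$-finiteness of $E$ cannot be dropped: the von Koch snowflake is purely unrectifiable, and it bounds a minimal surface in $\mathbb H^3$ by \cite{An}.

In Section \ref{sec-dir} we turn to the asymptotic Dirichlet problem on a minimal submanifold, for which pure unrectifiability is also necessary.

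\begin{thm}\label{thm-painleve}
Let $E\subset\bd\Hn$ be a Borel set of $\sigma$-finite $\Hm$-measure. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $E$ is purely unrectifiable.
\item For every properly immersed minimal $k$-submanifold $\Sigma$ of $\Hn$ without boundary and every $\varphi\in C^0(\bd\Sigma)$, each bounded solution of
\begin{equation}\label{eq-DP}
\begin{cases}
\Delta_\Sigma v=0&\text{in }\Sigma,\\
v=\varphi&\text{on }\bd\Sigma\setminus E
\end{cases}
\end{equation}
tends to $\varphi(\xi)$ at every point $\xi\in\bd\Sigma$.
\end{enumerate}
\end{thm}

Finally, in Section \ref{sec-gap} we go beyond the critical dimension. Say that a compact set $E\subset\bd\Hn$ is \emph{$\eta$-porous along spheres} if, for every $q\in\Hn$, every great $m$-sphere of $(\bd\Hn,\angle_q)$ contains a point at $\angle_q$-distance at least $\eta$ from $E$.

\begin{thm}\label{thm-gap}
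For each $\eta>0$ there is $\varepsilon=\varepsilon(n,\eta)>0$ with the following property. If a compact set $E\subset\bd\Hn$ is $\eta$-porous along spheres and has Hausdorff dimension less than $m+\varepsilon$, then $E$ is removable at infinity and satisfies (ii) of Theorem \ref{thm-painleve}.
\end{thm}

For example, the four-corner Cantor sets with ratios in $[1/4,1/3]$ are uniformly disconnected, hence porous along circles with a common $\eta$. Those with ratio slightly above $1/4$ are therefore removable for minimal surfaces in $\mathbb H^3$, although they have dimension greater than one and so positive analytic capacity. Theorem \ref{thm-gap} may be compared with the theorem of Bishop and Jones on wiggly continua \cite{BJ}, with minimality in place of connectedness. We do not obtain a characterization for sets of non-$\sigma$-finite measure.

All three theorems are deduced from properties of a harmonic measure attached to $Z$. Several of the tools are borrowed. Barriers that depend only on the distance to a totally geodesic hypersurface, and the passage to a limit after recentring by isometries, are used in \cite{BCKRT}, following Bonorino and Ripoll, to remove isolated singularities. Our test functions are, up to sign, the $k$-plurisubharmonic functions of Harvey and Lawson \cite{HL}, and Jensen measures for such functions appear in \cite{DF}. The potentials of Lemma \ref{lem-pot} are familiar from Patterson--Sullivan theory. Rectifiability is detected by the Marstrand--Mattila criterion \cite{Ma}. The argument of Section \ref{sec-gap} is in the spirit of the comparisons between entropy, drift and dimension due to Ledrappier and Kaimanovich.

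\section{Barriers and harmonic measures in the hyperbolic space}\label{sec-walk}

We write $d$ for the hyperbolic distance, and $C,c$ for positive constants depending only on $n$. In the half-space model $\R^{n-1}\times(0,\infty)$, we denote by $y(q)$ the height of $q$, by $|\cdot|$ the Euclidean norm, and by $B(a,r)$ a closed ball of $\R^{n-1}$. We put $o=(0,1)$. The Euclidean Hausdorff measure $\Hm$ is related to the visual ones by
\begin{equation}\label{eq-conf}
d\Hm_q(\xi)=2^mh_\xi(q)\,d\Hm(\xi),\qquad h_\xi(q)=\Big(\frac{y(q)}{|q-\xi|^2}\Big)^m .
\end{equation}
Up to a factor independent of $q$, we have $h_\xi=e^{-mb_\xi}$, where $b_\xi$ is a Busemann function at $\xi$.

We call $u\in C^2(\Hn)$ \emph{$k$-superharmonic} if $\Delta_Su\le0$ at every point and for every $k$-plane $S$. For such $u$ we set
\[
\ell_u(q)=\min\{-\Delta_Su(x):\ d(x,q)\le2,\ S\subset T_x\Hn\text{ a $k$-plane}\}.
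\]
Two families of these functions will be used.

\begin{lem}\label{lem-pot}
Normalize the functions $b_\xi$ to vanish at a common point. If $\lambda$ is a finite measure on $\bd\Hn$, then $u=\int e^{-mb_\xi}\,d\lambda(\xi)$ satisfies
\[
\Delta_Su(x)=-mk\int e^{-mb_\xi(x)}\sin^2\angle_x(\xi,S)\,d\lambda(\xi).
\]
In particular, if $A$ is a Borel set of finite visual measure, then $F_A(x)=\Hm_x(A)$ is $k$-superharmonic, and
\begin{equation}\label{eq-loss}
\Delta_SF_A(x)=-mk\int_A\sin^2\angle_x(\xi,S)\,d\Hm_x(\xi).
\end{equation}
\end{lem}

\begin{proof}
A Busemann function satisfies $|\nabla b|=1$ and $\nabla^2b=g-db\otimes db$. Let $\nabla^S$ denote the projection of the gradient on $S$. Then
\[
\Delta_Se^{-mb}=e^{-mb}\big(m^2|\nabla^Sb|^2-m(k-|\nabla^Sb|^2)\big)=-mk\,e^{-mb}(1-|\nabla^Sb|^2).
\]
Since $-\nabla b_\xi$ points toward $\xi$, the result follows by integration.
\end{proof}

The second family is built from the function
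\[
w(t)=\int_t^\infty\cosh^{-m}s\,ds\Big/\int_0^\infty\cosh^{-m}s\,ds .
\]
Note that $w(t)<1$ and $w(t)\le Ce^{-mt}$ for $t>0$.

\begin{lem}\label{lem-barrier}
Let $D\subset\Hn$ be a closed half-space and let $\delta>0$. There is a $k$-superharmonic function $u\ge0$ with $u=1$ on $D$ and $u\le(1+\delta)\,w(d(\cdot,D))$.
\end{lem}

\begin{proof}
Let $t$ be the signed distance to $\partial D$, positive outside $D$. Then $\nabla^2t=\tanh t\,(g-dt\otimes dt)$, and $w''=-m\tanh t\;w'$. Hence
\[
\Delta_Sw(t)=k\,w'(t)\tanh t\,(1-|\nabla^St|^2)\le0\qquad\text{where }t\ge0 .
\]
Take $u=\chi(w(t))$, where $\chi$ is smooth, concave and nondecreasing on $[0,\infty)$, equals $1$ on $[1,\infty)$, and satisfies $0\le\chi(s)\le(1+\delta)s$.
\end{proof}

A general minimal variety carries no canonical Brownian motion, so we use a discrete substitute.

\begin{defin}
A \emph{walk} from $p$ is a sequence of random points $X_0=p,X_1,X_2,\dots$ of $\Hn$ such that $d(X_j,X_{j+1})=1$ for all $j$, and $u(X_j)$ is a supermartingale for every $k$-superharmonic $u$. The filtration is $\F_j=\sigma(X_0,\dots,X_j)$.
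\end{defin}

\begin{prop}\label{prop-exist}
If $Z$ is a minimal $k$-variety and $p\in Z$, there is a walk from $p$ which stays in $Z$.
\end{prop}

\begin{proof}
For $q\in Z$, let $Y_q=\{x\in Z:d(q,x)=1\}$. Let $u$ be $k$-superharmonic and $\delta>0$. The function $u-\delta\cosh d(q,\cdot)$ has $\Delta_S<0$ for all $S$. By \eqref{eq-def}, its minimum over $\{x\in Z:d(q,x)\le1\}$ is attained on $Y_q$. Thus $Y_q\ne\emptyset$ and, letting $\delta\to0$, we get $\min_{Y_q}u\le u(q)$.

The convex cone of functions $(u-u(q))|_{Y_q}$ is therefore disjoint from the open cone of strictly positive functions in $C^0(Y_q)$. By the Hahn--Banach theorem, there is a probability measure $\pi$ on $Y_q$ such that $\int u\,d\pi\le u(q)$ for all $k$-superharmonic $u$. The pairs $(q,\pi)$ with this property and with $q$ in a given compact subset of $Z$ form a compact set. The Kuratowski--Ryll-Nardzewski theorem then provides a Borel choice $q\mapsto\pi_q$. The Markov chain with these transition probabilities is the required walk.
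\end{proof}

\begin{lem}\label{lem-strict}
There is $c_0=c_0(n)>0$ such that, for every walk and every $k$-superharmonic $u$, almost surely
\[
u(X_j)-\E[u(X_{j+1})\mid\F_j]\ge c_0\,\ell_u(X_j).
\]
\end{lem}

\begin{proof}
Fix a smooth function $\phi$ supported in $[1/4,3/2]$ and equal to $1$ on $[3/4,5/4]$. Put $\phi_q=\phi(d(q,\cdot))$, and choose $c_0$ so that $c_0|\Delta_S\phi_q|\le1$. If $t\ge0$ and $\Delta_Su\le-t$ for all $S$ on the ball of radius $3/2$ about $q$, then $u+c_0t\phi_q$ is $k$-superharmonic. On the event $d(X_j,q)<1/4$ we have $\phi_q(X_j)=0$ and $\phi_q(X_{j+1})=1$. So on that event
\[
\E[u(X_{j+1})\mid\F_j]+c_0t\le u(X_j).
\]
Now let $q$ and $t$ run over countable dense sets.
\end{proof}

\begin{prop}\label{prop-conv}
Every walk from $p$ converges almost surely to a point $X_\infty\in\bd\Hn$. In the Poincar\'e ball centred at $p$,
\begin{equation}\label{eq-rate}
\E|X_j-X_\infty|\le Ce^{-cj}.
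\end{equation}
Call the law of $X_\infty$ a \emph{harmonic measure} at $p$, and let $\J_p$ be the set of all of them. Then:
\begin{enumerate}[label=(\alph*)]
\item if $p_i\to p$, $\omega_i\in\J_{p_i}$ and $\omega_i\to\omega$ weakly, then $\omega\in\J_p$;
\item almost surely, the conditional law of $(X_{j+i})_{i\ge0}$ given $\F_j$ is the law of a walk from $X_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $b$ be a Busemann function with $b(p)=0$. Since $\Delta_Sb\ge m\ge1$, Lemma \ref{lem-strict} shows that $b(X_j)-c_0j$ is a submartingale. Its increments are bounded, so Azuma's inequality gives $\Prob(b(X_j)\le c_0j/2)\le e^{-cj}$. As $d(p,\cdot)\ge b$, it follows that $\E\,e^{-d(p,X_j)}\le Ce^{-cj}$. In the ball model, both $1-|X_j|$ and $|X_{j+1}-X_j|$ are at most $Ce^{-d(p,X_j)}$. This proves the convergence and \eqref{eq-rate}.

The sequences with unit steps starting at $p$ form a compact metrizable space. A probability measure on it is the law of a walk if and only if
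\[
\E\big[(u(X_{j+1})-u(X_j))\,f(X_0,\dots,X_j)\big]\le0
\]
for all $j$, all $k$-superharmonic $u$ and all continuous $f\ge0$. By separability, countably many of these conditions suffice, which gives (b).

For (a), we may assume $p_i=p$, after applying isometries that tend to the identity. The conditions above are closed, so the laws of the corresponding walks subconverge to the law of a walk. Since \eqref{eq-rate} is uniform, the laws of $X_\infty$ converge to the harmonic measure of the limit walk.
\end{proof}

Given a walk, we write $\omega$ for its harmonic measure and $\omega^j$ for the conditional law of $X_\infty$ given $\F_j$. By (b) and L\'evy's zero--one law, for each Borel set $E$, almost surely
\begin{equation}\label{eq-levy}
\omega^j\in\J_{X_j}\ \text{ for all }j,\qquad\text{and}\qquad\omega^j(E)\to1\ \text{ if }X_\infty\in E .
\end{equation}

\begin{lem}\label{lem-cap}
Consider a walk from $p$ and a closed half-space $D$. Both $\omega(\bd D)$ and the probability that the walk visits $D$ are at most $w(d(p,D))$. Consequently:
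\begin{enumerate}[label=(\alph*)]
\item $\omega(A)\le C_0\Hm_p(A)$ for all Borel sets $A$, with $C_0=C_0(n)$;
\item if $D(a,r)=\{q:|q-a|\le r\}$ and $|p-a|\ge2r$, then both $\omega(B(a,r))$ and the probability of visiting $D(a,r)$ are at most $Cr^mh_a(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
The bound on the probability of a visit follows from Lemma \ref{lem-barrier} and the maximal inequality for nonnegative supermartingales. A walk which converges to a point of $\bd D$ visits every half-space whose ideal boundary contains $\bd D$ in its interior. Letting these half-spaces decrease to $D$ gives the bound on $\omega(\bd D)$.

A cap of visual radius $\alpha<\pi/2$ bounds a half-space at distance $t$ from $p$, where $\cosh t=1/\sin\alpha$. Its harmonic measure is thus at most $C\alpha^m$, which implies (a). Part (b) follows from
\[
\sinh d(p,D(a,r))=\frac{|p-a|^2-r^2}{2r\,y(p)} .\qedhere
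\]
\end{proof}

We close this section by showing that a walk is unlikely to approach a small ball tangentially at any prescribed larger scale.

\begin{lem}\label{lem-nt}
For each $\delta>0$ there is $R=R(n,\delta)$ such that, for every walk from $o$, every $a\in\R^{n-1}$ and all $0<6r\le\rho\le1/2$,
\[
\Prob\big(X_\infty\in B(a,r)\text{ and }d(X_j,(a,\rho))>R\text{ for all }j\big)\le\delta r^m .
\]
\end{lem}

\begin{proof}
Let $\tau$ be the time of the first visit to $D(a,\rho)$. It is finite if $X_\infty\in B(a,r)$, and $\Prob(\tau<\infty)\le C\rho^m$ by Lemma \ref{lem-cap}(b). The function $\log|q-a|$ is $1$-Lipschitz for $d$, so $|X_\tau-a|\ge\rho/e\ge2r$.

Let $s\in(0,1)$. If $y(X_\tau)\le s\rho$, the same lemma gives $\omega^\tau(B(a,r))\le C(sr/\rho)^m$. Hence
\[
\Prob\big(X_\infty\in B(a,r),\ y(X_\tau)\le s\rho\big)\le Cs^mr^m .
\]
Choose $s$ with $Cs^m\le\delta$. The points of $D(a,\rho)$ of height greater than $s\rho$ lie within a distance $R$ of $(a,\rho)$ that depends only on $s$.
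\end{proof}

\section{Harmonic measure and rectifiability}\label{sec-rect}

We call a Borel set \emph{polar} if it is null for every harmonic measure. Theorem \ref{thm-size} will follow from the next result.

\begin{thm}\label{thm-hm}
Purely unrectifiable Borel sets of $\sigma$-finite $\Hm$-measure are polar. Moreover, every $\omega\in\J_p$ and every Borel set $A$ satisfy
\begin{equation}\label{eq-dom}
\sigma_m\,\omega(A)\le\Hm_p(A).
\end{equation}
\end{thm}

We first prove \eqref{eq-dom} for rectifiable sets. This identifies the harmonic measures carried by round spheres, which then appear as limits in the unrectifiable case. By Lemma \ref{lem-cap}(a), $\Hm$-null sets are polar. In particular, the point $\infty$ of the half-space model can be disregarded.

\begin{prop}\label{prop-rect}
Inequality \eqref{eq-dom} holds if $A$ is covered, up to an $\Hm$-null set, by countably many $m$-dimensional $C^1$ submanifolds.
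\end{prop}

\begin{proof}
By countable additivity and inner regularity, we may assume that $A$ is a compact subset of an embedded $C^1$ submanifold $M\subset\R^{n-1}$. Let $U\supset A$ be open and relatively compact in $M$.

\smallskip
\noindent\textsl{Claim.} If $q_j\to\xi\in A$, $\omega_j\in\J_{q_j}$ and $\omega_j(A)\to1$, then $\liminf F_U(q_j)\ge\sigma_m$.

\smallskip
We may pass to subsequences freely. Write $q_j=(x_j,y_j)$. The similarity $T_j(z)=(z-x_j)/y_j$ extends to an isometry sending $q_j$ to $o$. Let $\xi_j$ be a point of $A$ nearest to $x_j$, so that $\xi_j\to\xi$. If $|T_j\xi_j|>1$, then $T_jA$ lies in the ideal boundary of a half-space at distance $\log|T_j\xi_j|$ from $o$. By Lemma \ref{lem-cap}, the points $T_j\xi_j$ are therefore bounded, and we may assume $T_j\xi_j\to\zeta$. Then $T_jU$ converges locally in $C^1$ to the affine plane $L=\zeta+T_\xi M$.

Suppose that $0\notin L$. Then $o$ does not belong to the totally geodesic subspace $P=L\times(0,\infty)$. The perpendicular bisector of the shortest segment from $o$ to $P$ bounds a closed half-space $D$ such that $o\notin D$ and $\bd D$ contains $L\cup\{\infty\}$ in its interior. For large $j$ we have $T_jA\subset\bd D$, and so $\omega_j(A)\le w(d(o,D))<1$. This contradicts $\omega_j(A)\to1$. Hence $0\in L$, and
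\[
\liminf F_U(q_j)=\liminf\Hm_o(T_jU)\ge\Hm_o(L)=\sigma_m ,
\]
which proves the claim.

\smallskip
By \eqref{eq-levy}, the claim applies to $q_j=X_j$ almost surely on the event $X_\infty\in A$. Since $F_U(X_j)$ is a nonnegative supermartingale, Fatou's lemma gives $\sigma_m\omega(A)\le F_U(p)$. Now let $U$ decrease to $A$.
\end{proof}

\begin{cor}\label{cor-sphere}
Let $P$ be a totally geodesic $k$-dimensional subspace. If $\omega\in\J_q$ is carried by $\bd P$, then $q\in P$ and $\omega=\sigma_m^{-1}\Hm_q|_{\bd P}$.
\end{cor}

\begin{proof}
By Proposition \ref{prop-rect}, $\sigma_m\omega\le\Hm_q|_{\bd P}$. The round sphere $\bd P$ has $\Hm_q(\bd P)\le\sigma_m$, with equality only if it is a great sphere, that is, only if $q\in P$. Since $\omega$ has total mass $1$, both assertions follow.
\end{proof}

For the next two lemmas and Proposition \ref{prop-unrect}, let $E\subset\R^{n-1}$ be compact with $\Hm(E)<\infty$. Put
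\[
\mu=\Hm|_E,\qquad\mu_{a,r}(A)=r^{-m}\mu(a+rA),\qquad c_1=(C_0\sigma_m)^{-1}.
\]
For $R>0$, let $\M_R$ be the set of Radon measures $\nu$ on $\R^{n-1}$ for which there is a totally geodesic $k$-dimensional subspace $P$ with
\[
d(o,P)\le R,\qquad\nu(\R^{n-1}\setminus\bd P)=0,\qquad\nu\ge c_1\Hm|_{\bd P}.
\]
These subspaces form a compact family, so $\M_R$ is closed under weak convergence. We fix a metric $\mathbf d$ inducing weak convergence of Radon measures.

\begin{lem}\label{lem-blow}
Let $q_i\in\Hn$ and $\omega_i\in\J_{q_i}$ satisfy
\[
\omega_i(E)\to1,\qquad\sup_iF_E(q_i)<\infty,\qquad\ell_{F_E}(q_i)\to0 .
\]
If $d(q_i,(a_i,\rho_i))\le R$ for all $i$, then a subsequence of $\mu_{a_i,\rho_i}$ converges to an element of $\M_R$.
\end{lem}

\begin{proof}
Apply the isometry induced by $z\mapsto(z-a_i)/\rho_i$. Denote the image of $E$ by $E_i$, and keep the names $q_i$ and $\omega_i$ for their images. Then $\mu_{a_i,\rho_i}=\Hm|_{E_i}$ and $d(q_i,o)\le R$. The measures $\lambda_i=\Hm_{q_i}|_{E_i}$ have bounded mass. Along a subsequence,
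\[
q_i\to q,\qquad\lambda_i\to\lambda,\qquad\omega_i\to\omega\in\J_q ,
\]
the measures converging on the compact space $\bd\Hn$. By Lemma \ref{lem-cap}(a), $\omega_i|_{E_i}\le C_0\lambda_i$. Since $\omega_i(E_i)\to1$, we obtain $\omega\le C_0\lambda$.

By \eqref{eq-loss}, there are points $x_i$ with $d(x_i,q_i)\le2$ and $k$-planes $S_i\subset T_{x_i}\Hn$ such that
\[
\int\sin^2\angle_{x_i}(\xi,S_i)\,d\lambda_i(\xi)\le e^{2m}\int_{E_i}\sin^2\angle_{x_i}(\xi,S_i)\,d\Hm_{x_i}(\xi)\to0 .
\]
We may assume $(x_i,S_i)\to(x,S)$. Then $\lambda$, and hence $\omega$, is carried by $\bd P$, where $P=\exp_xS$. Corollary \ref{cor-sphere} gives $q\in P$ and $\lambda\ge c_1\Hm_q|_{\bd P}$. Finally, divide by the conformal factors in \eqref{eq-conf}, which converge locally uniformly on $\R^{n-1}$ to a positive function. This shows that $\Hm|_{E_i}$ converges to an element of $\M_R$.
\end{proof}

We shall use the Marstrand--Mattila criterion \cite[Theorem 16.2]{Ma} in the following form. Let $G$ be a Borel set with $\Hm(G)<\infty$. Suppose that for almost every $a\in G$ and every $\eta>0$ there are $r_0,\theta>0$ such that, for each $r<r_0$, some affine $m$-plane $W$ through $a$ satisfies
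\begin{equation}\label{eq-MM}
\begin{gathered}
\Hm(G\cap B(x,\eta r))\ge\theta r^m\quad\text{for all }x\in W\cap B(a,r),\\
\Hm\big(\{z\in G\cap B(a,r):\operatorname{dist}(z,W)>\eta r\}\big)<\eta r^m .
\end{gathered}
\end{equation}
Then $G$ is $m$-rectifiable.

\begin{lem}\label{lem-bad}
If $E$ is purely unrectifiable and $R>0$, then for $\mu$-almost every $a$,
\[
\beta(a):=\limsup_{r\to0}\mathbf d(\mu_{a,r},\M_R)>0 .
\]
\end{lem}

\begin{proof}
Let $G$ be the Borel set $\{a\in E:\beta(a)=0\}$. By the density theorems \cite[Theorem 6.2]{Ma}, at almost every $a\in G$ the set $E$ has finite upper density and $E\setminus G$ has density zero. At such a point, every sequence $r_i\to0$ has a subsequence along which $\mu_{a,r_i}$ and $(\Hm|_G)_{a,r_i}$ converge to the same measure $\nu$, and $\nu\in\M_R$.

The subspace $P$ associated with $\nu$ is determined by $\spt\nu$. For every $t>0$, the measure $\nu_{0,t}=\lim\mu_{a,tr_i}$ also belongs to $\M_R$. Hence $d((0,t),P)\le R$ for all $t>0$, which forces $0,\infty\in\bd P$. So $\nu$ is carried by a linear $m$-plane $W$, and $\nu\ge c_1\Hm|_W$.

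As this holds for every limit $\nu$, an argument by contradiction gives \eqref{eq-MM} for all small $r$, with $\theta=c\eta^m$. Thus $G$ is rectifiable. Since $G\subset E$, it is null.
\end{proof}

\begin{prop}\label{prop-unrect}
If $E$ is purely unrectifiable, then it is polar.
\end{prop}

\begin{proof}
Suppose that some walk has $\omega(E)>0$. After a similarity, we may assume that it starts at $o$. By \cite[Theorem 6.2]{Ma}, there is $c_2=c_2(m)>0$ such that $\mu$-almost every $a$ admits arbitrarily small radii $r$ with
\begin{equation}\label{eq-dense}
\mu(B(a,r))\ge c_2r^m .
\end{equation}
Choose $\delta>0$ with $\delta\mu(E)/c_2\le\omega(E)/4$, and let $R$ be given by Lemma \ref{lem-nt}. Since $\omega|_E\ll\mu$, Lemma \ref{lem-bad} provides $\eta>0$ such that $E'=\{a\in E:\beta(a)>\eta\}$ has $\omega(E')\ge\omega(E)/2$.

Fix an integer $N\ge2$. For each $a\in E'$, choose $\rho(a)\le1/N$ with
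\begin{equation}\label{eq-badscale}
\mathbf d(\mu_{a,\rho(a)},\M_R)>\eta .
\end{equation}
By the Vitali covering theorem \cite[Theorem 2.8]{Ma}, $\mu$-almost all of $E'$ is covered by disjoint balls $B(a_i,r_i)$ which satisfy \eqref{eq-dense}, with $a_i\in E'$ and $6r_i\le\rho(a_i)$. In particular, $\sum r_i^m\le\mu(E)/c_2$.

Let $\Omega_N$ be the event that $X_\infty\in E$ and $d(X_j,(a_i,\rho(a_i)))\le R$ for some $i$ and $j$. By Lemma \ref{lem-nt},
\[
\Prob(\Omega_N)\ge\omega(E')-\delta\sum_ir_i^m\ge\omega(E)/4 .
\]
Hence, with positive probability, $\Omega_N$ occurs for infinitely many $N$.

On the other hand, the nonnegative supermartingale $F_E(X_j)$ is almost surely bounded. Also, Lemma \ref{lem-strict} gives
\[
c_0\sum_j\E\,\ell_{F_E}(X_j)\le F_E(o),
\]
so $\ell_{F_E}(X_j)\to0$ almost surely. Choose a path which has these two properties, satisfies \eqref{eq-levy}, and lies in infinitely many $\Omega_N$. For each such $N$ we get a time $j_N$ and a point $(a,\rho)$, with $\rho\le1/N$, which satisfies \eqref{eq-badscale} and lies within distance $R$ of $X_{j_N}$. The heights of the points $X_{j_N}$ tend to $0$, so $j_N\to\infty$. Lemma \ref{lem-blow}, applied to $X_{j_N}$ and $\omega^{j_N}$, now contradicts \eqref{eq-badscale}.
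\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hm}]
The first assertion follows from Proposition \ref{prop-unrect} by countable additivity and inner regularity. In \eqref{eq-dom} we may assume that $\Hm_p(A)<\infty$. Then $A$ is the union of a rectifiable Borel set and a purely unrectifiable one. The second is polar, and Proposition \ref{prop-rect} applies to the first.
\end{proof}

\begin{lem}\label{lem-polar}
Polar sets are removable at infinity.
\end{lem}

\begin{proof}
Let $\bd Z\subset K\cup E$, with $K$ closed and $E$ polar, and suppose that $\xi\in\bd Z\setminus K$. Choose a closed half-space $D$ with $K\subset\bd D$ and $\xi\notin\bd D$, and then a point $p\in Z\setminus D$. A walk in $Z$ from $p$ has $\omega(\bd Z)=1$. But $\omega(K\cup E)\le w(d(p,D))<1$ by Lemma \ref{lem-cap}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-size}]
The set $E$ is polar, and hence removable. Put $A=\bd Z\setminus E$. Every walk in $Z$ has $\omega(A)=1$, so \eqref{eq-sharp} follows from \eqref{eq-dom} and Proposition \ref{prop-exist}. Totally geodesic subspaces clearly give equality.

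Assume that equality holds at $p$. Then $F_A$ is finite, and $F_A\ge\sigma_m=F_A(p)$ on $Z$. Lemma \ref{lem-strict}, applied to a walk in $Z$ from $p$, gives $\ell_{F_A}(p)=0$. By \eqref{eq-loss}, there is a totally geodesic $k$-dimensional subspace $P$ with $\Hm(A\setminus\bd P)=0$. The harmonic measure of every walk in $Z$ is then carried by $\bd P$, and Corollary \ref{cor-sphere} yields $Z\subset P$.

Suppose that there is a point $z\in P\setminus Z$. Let $q$ be a point of $Z$ nearest to $z$, let $r=d(z,q)$, and fix $\alpha>m\coth r$. For any $B>0$, the restriction to $Z$ of
\[
u=-e^{-\alpha d(z,\cdot)}-B\,d(\cdot,P)^2
\]
has a minimum at $q$. For large $B$, the $k$ largest eigenvalues of $\nabla^2u(q)$ are those along $T_qP$. Their sum is $\alpha e^{-\alpha r}(m\coth r-\alpha)<0$, which contradicts \eqref{eq-def}. Hence $Z=P$.
\end{proof}

\section{The asymptotic Dirichlet problem with an exceptional set}\label{sec-dir}

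Let $\Sigma$ be a properly immersed minimal $k$-submanifold without boundary, and run Brownian motion on $\Sigma$ from a point $x$. Put $\tau_0=0$. Let $X_j$ be the position in $\Hn$ at time $\tau_j$, and let $\tau_{j+1}$ be the first later time at which the position is at distance $1$ from $X_j$. These times are finite, because the immersion is proper and $\Delta_\Sigma\cosh d(q,\cdot)\ge k$ for every $q$.

By minimality, $\Delta_\Sigma u=\Delta_{T\Sigma}u$, so $(X_j)$ is a walk. Its harmonic measure $\omega_x$ is the law of the limit of the Brownian motion. In particular, $x\mapsto\omega_x(A)$ is harmonic for every Borel set $A$. By Lemma \ref{lem-cap},
\begin{equation}\label{eq-dirac}
\omega_x\to\delta_\xi\quad\text{weakly as }x\to\xi\in\bd\Sigma .
\end{equation}

For the necessity in Theorem \ref{thm-painleve}, we need smooth minimal submanifolds spanning almost flat graphs. Their construction is a variant of Anderson's \cite{An}. We write points of $\Hn$ as $(x',x'',y)\in\R^m\times\R^{n-k}\times(0,\infty)$.

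\begin{lem}\label{lem-graph}
There is $\delta_0=\delta_0(n)>0$ with the following property. Let $f:\R^m\to\R^{n-k}$ be $C^1$ with $|Df|\le\delta_0$, and define $\Phi:\mathbb H^k\to\Hn$ by $\Phi(x',y)=(x',f(x'),y)$. Then there is a smooth, properly embedded minimal $k$-submanifold $\Sigma$ without boundary at finite Hausdorff distance from $\Phi(\mathbb H^k)$.
\end{lem}

\begin{proof}
We use standard facts about currents from \cite{Si}. The map $\Phi$ is $(1+\delta_0)$-Lipschitz, the projection $\pi(x',x'',y)=(x',y)$ is $1$-Lipschitz, and $\pi\circ\Phi$ is the identity. Let $B_i\subset\mathbb H^k$ be concentric balls of radius $i$, and let $T_i$ be an area minimizing integral current with boundary $\Phi_\#\partial B_i$.

The support of $T_i$ lies in the closed convex hull of $\Phi(\mathbb H^k)$. Since $\Phi$ is bi-Lipschitz, the Morse lemma shows that this hull lies within bounded distance of $\Phi(\mathbb H^k)$. By the constancy theorem, $\pi(\spt T_i)\supset B_i$. It follows that every point of $\Phi(B_i)$ lies within a distance of $\spt T_i$ that is bounded independently of $i$.

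Next we bound the mass. Let $V(r)=\sigma_m\int_0^r\sinh^ms\,ds$. Fix $q\in\Hn$ and $\rho>0$, write $r=d(q,\cdot)$, and set
\[
Y=\psi(r)\nabla r,\qquad\psi(r)=\frac{V(\min\{r,\rho\})}{\sigma_m\sinh^mr}.
\]
For every $k$-plane $S$,
\[
\dv_SY=(\psi'+m\psi\coth r)+(\psi\coth r-\psi')(1-|\nabla^Sr|^2).
\]
The first bracket equals $1$ for $r<\rho$ and $0$ for $r>\rho$. The second is nonnegative, because $kV(r)\cosh r\ge\sigma_m\sinh^kr$.

Compare $T_i$ with its image under the flow of $-Y$, joined to the strip swept out by its boundary. This gives $\int\dv_SY\,d\|T_i\|\le\int|Y|\,d\|\partial T_i\|$ for almost every $\rho$. Therefore
\begin{align*}
\limsup_i\|T_i\|(\{r<\rho\})&\le\frac{V(\rho)}{\sigma_m}(1+\delta_0)^m\lim_i\int_{\partial B_i}\sinh^{-m}d(\pi(q),\cdot)\\
&=(1+\delta_0)^mV(\rho).
\end{align*}
So a subsequence of $T_i$ converges, together with the supports, to a locally area minimizing current without boundary. Its density is at most $(1+\delta_0)^m$ at every point. For small $\delta_0$, Allard's regularity theorem \cite{Al} shows that its support $\Sigma$ is smooth. The two distance bounds pass to the limit.
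\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-painleve}]
We first show that (ii) holds for every polar set $E$. By Theorem \ref{thm-hm}, this proves that (i) implies (ii). Let $v$ be a bounded solution of \eqref{eq-DP}. Its values along Brownian motion at the times $\tau_j$ form a bounded martingale. Almost surely $X_\infty\in\bd\Sigma\setminus E$, so this martingale converges to $\varphi(X_\infty)$. Thus $v(x)=\int\varphi\,d\omega_x$, and (ii) follows from \eqref{eq-dirac}.

Now assume that $E$ meets some $m$-dimensional $C^1$ submanifold in positive measure. Take a density point of a compact subset of the intersection, move it to the origin, and rotate so that the tangent plane there is $\R^m\times\{0\}$. After a cutoff, we obtain a function $f$ as in Lemma \ref{lem-graph}, with $f(0)=0$, and a compact set $E_0\subset E\cap\operatorname{graph}f$ whose projection $E_0'\subset\R^m$ has density $1$ at $0$.

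Let $\Sigma$ be given by that lemma. Its asymptotic boundary is $\Gamma=\operatorname{graph}f\cup\{\infty\}$, and there are points $p_t\in\Sigma$ at bounded distance from $(0,0,t)$. By \eqref{eq-conf}, with $C'$ independent of $t$,
\[
\Hm_{p_t}(\Gamma\setminus E_0)\le C'\int_{\R^m\setminus E_0'}\Big(\frac{t}{t^2+|x'|^2}\Big)^mdx'\longrightarrow0\qquad\text{as }t\to0 .
\]
Consider $v(x)=\omega_x(E_0)$. By \eqref{eq-dirac}, it is a bounded solution of \eqref{eq-DP} with $\varphi=0$. But \eqref{eq-dom} gives
\[
v(p_t)\ge1-\sigma_m^{-1}\Hm_{p_t}(\Gamma\setminus E_0)\longrightarrow1,
\]
while $p_t\to0\in\bd\Sigma$. So (ii) fails.
\end{proof}

\section{Removable sets above the critical dimension}\label{sec-gap}

In this section we show that, on a set which is porous along spheres, the supermartingales $h_\xi(X_j)$ lose a definite proportion at an average step. We begin with a consequence of Corollary \ref{cor-sphere}.

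\begin{lem}\label{lem-kappa}
For each $\eta>0$ there is $\kappa=\kappa(n,\eta)>0$ with the following property. If $E$ is $\eta$-porous along spheres, $\omega\in\J_q$ and $\omega(E)\ge1-\kappa$, then
\[
\int\sin^2\angle_x(\xi,S)\,d\omega(\xi)\ge\kappa
\]
whenever $d(x,q)\le2$ and $S\subset T_x\Hn$ is a $k$-plane.
\end{lem}

\begin{proof}
The statement is invariant under isometries, so we may fix $q$. Suppose that it fails for $\kappa=1/i$, with data $E_i,\omega_i,x_i,S_i$. Along a subsequence, $\omega_i\to\omega\in\J_q$ and $(x_i,S_i)\to(x,S)$, and $\omega$ is carried by $\Gamma=\bd(\exp_xS)$. By Corollary \ref{cor-sphere}, $\Gamma$ is a great sphere for $\angle_q$ and $\spt\omega=\Gamma$.

Choose $\zeta_i\in\Gamma$ with $\angle_q(\zeta_i,E_i)\ge\eta$. We may assume that $\zeta_i\to\zeta$. Since $\omega_i(E_i)\to1$, the open ball of radius $\eta/2$ about $\zeta$ is $\omega$-null. This is a contradiction.
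\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
Put $\varepsilon=c_0e^{-2m}\kappa/3$. By Lemma \ref{lem-polar} and the first part of the proof of Theorem \ref{thm-painleve}, it is enough to show that $E$ is polar. So suppose that a walk has $\omega(E)>0$. We may assume that it starts at $o$. We shall prove that $E$ has Hausdorff dimension at least $m+\varepsilon$.

Using the conditional law of $X_{j+1}$, define for all $\xi\in\bd\Hn$
\[
\gamma_j(\xi)=1-\E\big[e^{-m(b_\xi(X_{j+1})-b_\xi(X_j))}\mid\F_j\big].
\]
By Lemma \ref{lem-pot} and Proposition \ref{prop-conv}(b), $0\le\gamma_j\le1-e^{-m}$. The quantity under the expectation equals $(\cosh1-\sinh1\,\cos\angle_{X_j}(X_{j+1},\xi))^{-m}$. Hence $\gamma_j$ is $C_1$-Lipschitz for $\angle_{X_j}$, with $C_1=C_1(n)$.

\smallskip
\noindent\textsl{Claim.} Almost surely on the event $X_\infty\in E$,
\[
\liminf_{N\to\infty}\frac1N\sum_{j<N}\gamma_j(X_\infty)\ge3\varepsilon .
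\]

Condition on $\F_j$, and apply Lemma \ref{lem-strict} to the first step of the conditional walk and to the function
\[
u(x)=\int e^{-m(b_\xi(x)-b_\xi(X_j))}\,d\omega^j(\xi).
\]
If $\omega^j(E)\ge1-\kappa$, then Lemmas \ref{lem-pot} and \ref{lem-kappa} give $\ell_u(X_j)\ge e^{-2m}\kappa$. In that case
\[
\E[\gamma_j(X_\infty)\mid\F_j]=\int\gamma_j\,d\omega^j\ge c_0\ell_u(X_j)\ge3\varepsilon .
\]
By \eqref{eq-levy}, this holds for all large $j$ when $X_\infty\in E$.

It remains to show that the averages of $Y_j=\gamma_j(X_\infty)-\E[\gamma_j(X_\infty)\mid\F_j]$ tend to $0$. We have $|Y_j|\le1$ and $\E[Y_j\mid\F_j]=0$. For $i<j$, let $\zeta$ be the endpoint of the ray from $X_i$ through $X_j$, or a fixed point of $\bd\Hn$ if $X_i=X_j$. It is $\F_j$-measurable. Applying \eqref{eq-rate} to the conditional walk from $X_i$, we get
\begin{align*}
|\E[Y_iY_j]|&=\big|\E[(\gamma_i(X_\infty)-\gamma_i(\zeta))Y_j]\big|\\
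&\le C_1\E\,\angle_{X_i}(\zeta,X_\infty)\le Ce^{-c(j-i)} .
\end{align*}
Thus $\E(\sum_{j<N}Y_j)^2\le CN$. By the Borel--Cantelli lemma, the averages tend to $0$ almost surely along the squares. Since $|Y_j|\le1$, they do so along all $N$. This proves the claim.

\smallskip
There are therefore an integer $N_0$ and an event $G\subset\{X_\infty\in E\}$ of positive probability on which
\[
\sum_{j<N}\gamma_j(X_\infty)\ge2\varepsilon N\qquad\text{for all }N\ge N_0 .
\]
Fix $L\ge6$ with $2C_1/(L-1)\le\varepsilon$. Let $a\in\R^{n-1}$ and $0<r<e^{-N_0}/L$, and let $\tau$ be the time of the first visit to $D(a,Lr)$. Since $\log|q-a|$ is $1$-Lipschitz and $|o-a|\ge1$, we have $\tau\ge\log(1/(Lr))\ge N_0$. For the same reason, $|X_\tau-a|\ge2r$ when $\tau<\infty$.

For $j<\tau$ and $\xi\in B(a,r)$ we have $\angle_{X_j}(a,\xi)\le2/(L-1)$, and so $\gamma_j(a)\ge\gamma_j(\xi)-\varepsilon$. Hence $G\cap\{X_\infty\in B(a,r)\}$ is contained in the $\F_\tau$-measurable event
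\[
H=\Big\{\tau<\infty,\ \ \sum_{j<\tau}\gamma_j(a)\ge\varepsilon\log\frac1{Lr}\Big\}.
\]
By the definition of $\gamma_j$, the process
\[
M_N=h_a(X_N)\prod_{j<N}(1-\gamma_j(a))^{-1}
\]
is a nonnegative martingale, and $M_0\le1$. On $H$ we have $h_a(X_\tau)\le(Lr)^\varepsilon M_\tau$. Lemma \ref{lem-cap}(b) and optional stopping now give
\begin{align*}
\Prob\big(G\cap\{X_\infty\in B(a,r)\}\big)&\le\E\big[1_H\,\omega^\tau(B(a,r))\big]\\
&\le Cr^m\,\E[1_H\,h_a(X_\tau)]\le CL^\varepsilon r^{m+\varepsilon}.
\end{align*}
The measure $A\mapsto\Prob(G\cap\{X_\infty\in A\})$ is nonzero and is carried by $E\setminus\{\infty\}$. By the mass distribution principle, $E$ has Hausdorff dimension at least $m+\varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem{An} M. T. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. \textbf{69} (1982), 477--494.

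\bibitem{AHM} J. Azzam, S. Hofmann, J. M. Martell, S. Mayboroda, M. Mourgoglou, X. Tolsa and A. Volberg, \emph{Rectifiability of harmonic measure}, Geom. Funct. Anal. \textbf{26} (2016), 703--728.

\bibitem{Be} J. Bernstein, \emph{Colding Minicozzi entropy in hyperbolic space}, arXiv:2007.10218.

\bibitem{BK} J. Bernstein and D. Ketover, \emph{Willmore energy and minimal fillings}, arXiv:2610.26331.

\bibitem{BJ} C. J. Bishop and P. W. Jones, \emph{Wiggly sets and limit sets}, Ark. Mat. \textbf{35} (1997), 201--224.

\bibitem{BCKRT} L. Bonorino, J.-B. Casteras, P. Klaser, J. Ripoll and M. Telichevesky, \emph{On the asymptotic Dirichlet problem for a class of mean curvature type partial differential equations}, arXiv preprint, 2018.

\bibitem{CGT} M. P. do Carmo, J. M. Gomes and G. Thorbergsson, \emph{The influence of the boundary behaviour on hypersurfaces with constant mean curvature in $H^{n+1}$}, Comment. Math. Helv. \textbf{61} (1986), 429--441.

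\bibitem{Da} G. David, \emph{Unrectifiable $1$-sets have vanishing analytic capacity}, Rev. Mat. Iberoamericana \textbf{14} (1998), 369--479.

\bibitem{DF} B. Drinovec Drnov\v{s}ek and F. Forstneri\v{c}, \emph{Minimal hulls of compact sets in $\R^3$}, Trans. Amer. Math. Soc. \textbf{368} (2016), 7477--7506.

\bibitem{Gr} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{$p$-convexity, $p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J. \textbf{62} (2013), 149--169.

\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{MS} S.-H. Min and K. Seo, \emph{Optimal isoperimetric inequalities for complete proper minimal submanifolds in hyperbolic space}, arXiv:1201.2732.

\bibitem{NTV} F. Nazarov, X. Tolsa and A. Volberg, \emph{The Riesz transform, rectifiability, and removability for Lipschitz harmonic functions}, Publ. Mat. \textbf{58} (2014), 517--532.

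\bibitem{Ng} M. T. Nguyen, \emph{Weighted monotonicity theorems and applications to minimal surfaces in $\mathbb H^n$ and $S^n$}, arXiv:2105.12625.

\bibitem{Si} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, 1983.

\bibitem{St} E. L. Stout, \emph{Polynomial convexity}, Progress in Mathematics 261, Birkh\"auser, 2007.

\bibitem{Wh1} B. White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. \textbf{18} (2010), 421--432.

\bibitem{Wh2} B. White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. \textbf{102} (2016), 501--535.

\end{thebibliography}
\end{document}
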